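\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\uD}{\underline D}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}

\title{A Shape Theorem for Heavy-tailed Infection\\ in a Moving Population}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the infection process $A+B\to 2B$ on $\Z^d$, $d\ge2$, started from a Poisson$(\lambda)$ number of healthy particles per site and one infected particle. Healthy particles perform lazy simple random walks. Infected particles follow a symmetric kernel
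\[
Q(x,y)\asymp|x-y|^{-(d+\alpha)}
\]
and infect every particle they meet. Because the two types move differently, the process is neither monotone nor subadditive.

We prove that the infected region grows linearly and has a deterministic convex limit shape, almost surely. This holds at every density, provided that $\alpha$ lies in an interval $(d+1,\alpha_d)$ and the healthy particles are sufficiently lazy. Earlier shape theorems for this process require the healthy particles either to stand still or to move exactly like the infected ones. The proof is a renormalization in which long jumps erase the effects of non-monotonicity, one scale at a time.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In the \textbf{$A+B\to2B$ model}, healthy and infected particles perform independent random walks on $\Z^d$, and a healthy particle becomes infected when it shares a site with an infected one. The basic question is whether the infected region, divided by time, converges to a deterministic shape.

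The answer is known in two cases. If the healthy particles do not move, one obtains the \textbf{frog model}. Its activation times are subadditive, and its shape theorem is due to Alves, Machado and Popov \cite{AMP} and to Ram\'irez and Sidoravicius \cite{RS}. If both types follow the same walk, infection does not alter the trajectories, and Kesten and Sidoravicius \cite{KS1,KS2} used the resulting monotonicity to prove a shape theorem.

In general, infecting a particle changes where it goes. A particle that is infected earlier can miss a meeting that it would otherwise have had, so adding infection in one place can delay it in another. Linear growth for simple random walks with unequal rates was left open in \cite{KS1} and was proved by Dauvergne and Sly \cite{DS}. They point out that the monotonicity behind the shape theorem is not available in this setting, and they expect it to hold approximately. In dimension one, B\'erard and Ram\'irez \cite{BR} treated a modified infection rule with unequal rates by a renewal argument. We know of no shape theorem for the original rule in $d\ge2$ outside the two cases above.

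This paper proves one. We start from the \textbf{heavy-tailed frog model} of Angel, Hermon and Shi \cite{AHS}, in which infected particles jump with kernel $Q(x,y)\asymp|x-y|^{-(d+\alpha)}$, and we let the healthy particles move. For infinite lifespan, \cite{AHS} proves upper bounds on the activation time, polylogarithmic for $\alpha<d$ and linear for $\alpha\ge d$. In the related long-range first-passage percolation, Chatterjee and Dey \cite{CD} located the onset of linear growth at $\alpha=d+1$. We work just above this value. There the growth is linear, but fast routes still use long jumps at every scale. Such a jump lands ahead of the front and starts a fresh copy of the process, and we show that this is a substitute for monotonicity.

\medskip
\textbf{Notation.}
\begin{itemize}[label={-},itemsep=2pt]
\item $|\cdot|$ is the $\ell_\infty$-norm, and $B(x,r):=\{y\in\Z^d:|y-x|\le r\}$.
\item As in \cite{AHS}, $\mathcal H_{\alpha,K}$ is the set of symmetric translation-invariant kernels with $K^{-1}|x|^{-d-\alpha}\le Q(0,x)\le K|x|^{-d-\alpha}$ for $x\ne0$. We write $Q(x):=Q(0,x)$.
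\item $P_a$ is the kernel that makes a simple random walk step with probability $a$ and otherwise stays put.
\item Positive constants $c,C$ may change from line to line. They depend on $Q$ and $\lambda$, but not on $a$.
\end{itemize}

\section{Main Results}

Time is discrete. At time $0$ each site holds an independent Poisson$(\lambda)$ number of healthy particles, and one infected \textbf{planted particle} is added at a site $v$, the \textbf{source}. At each step, healthy particles move according to $P_a$ and infected particles according to $Q$. At each time, every healthy particle that shares a site with an infected particle becomes infected forever. The \textbf{activation time} $T^v(x)$ is the first time at which an infected particle is at $x$.

\subsection{The Shape Theorem}

\begin{theorem}\label{thm:shape}
For every $d\ge2$ there is $\alpha_d>d+1$ with the following property. Let $\alpha\in(d+1,\alpha_d)$, $Q\in\mathcal H_{\alpha,K}$ and $\lambda>0$. There is $a_0>0$ such that, for every $a\in[0,a_0]$, there is a deterministic norm $\mu$ on $\mathbb R^d$ with
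\[
\lim_{|x|\to\infty}\frac{T^0(x)}{\mu(x)}=1\qquad\text{almost surely.}
\]
Moreover, almost surely, for every $\epsilon>0$ and all large $t$, all particles in $\{\mu\le(1-\epsilon)t\}$ are infected at time $t$ and all particles in $\{\mu\ge(1+\epsilon)t\}$ are healthy.
\end{theorem}

No regularity of $Q$ is assumed, and $K$ is arbitrary. For example, $Q$ may be a simple random walk with an arbitrarily small admixture of long jumps. The limit is exact for each fixed $a>0$, although healthy motion then interferes with the infection at a positive density of sites.

The theorem has two real restrictions: $a$ is small, and the interval of exponents is narrow. We have not tried to optimize $\alpha_d$. In particular, the theorem does not settle the nearest-neighbor problem of \cite{KS2,DS}. We expect both restrictions to be unnecessary.

\begin{conjecture}
The conclusion of Theorem~\ref{thm:shape} holds for all $\alpha>d+1$ and all $a\in[0,1]$.
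\end{conjecture}

\subsection{Approximate Subadditivity}

The main step is the following form of the approximate monotonicity anticipated in \cite{DS}.

\begin{theorem}\label{thm:triangle}
In the setting of Theorem~\ref{thm:shape}, the processes with different sources can be coupled so that, for all large $n$ and all $x,y,z$ at mutual distance at most $n$,
\[
\P\big(T^x(z)\le T^x(y)+T^y(z)+n^{1-c}\big)\ge1-n^{-c}.
\]
\end{theorem}

The proof is an induction on scales. Suppose that on scale $L$ there is a first-passage metric $D$ with two properties, each up to an error $L^{1-\theta}$. Infection spreads at least as fast as $D$, and a \emph{disagreement} between two copies of the process spreads at most as fast as $D$. Now consider the jumps of length nearly $L$. Every fast route uses them. The particle that makes such a jump is usually reached from one earlier jump, well before it can be reached from any other. By the second property, the time between the two jumps is then \emph{exactly} the same in every copy. These exact times define a better metric. Errors remain only at near-ties between two jumps, and near-ties are rare because the waiting times of the jumps are spread out. The relative error therefore drops by a power of $L$, which is enough to continue.

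Section~\ref{sec:prelim} constructs the coupling. Section~\ref{sec:upper} proves rough bounds, Section~\ref{sec:rg} carries out the induction, and Section~\ref{sec:final} deduces both theorems.

We use several earlier ideas. Generating healthy particles block by block, from Poisson processes shifted to the arrival time of the infection, is due to \cite{DS}; here the block size depends on the particle. The use of random delays to exclude ties resembles the isolation lemma of \cite{MVV}. The variance argument in Section~\ref{sec:final} goes back to Kesten and Hammersley \cite{Ham}. The appendix follows the multi-scale lower bounds of \cite{Be,CD}.

\section{Preliminaries}\label{sec:prelim}

Fix
\[
\eta:=\frac1{100d},\qquad\theta:=\frac\eta4,\qquad\delta:=10^{-7}d^{-4},\qquad\alpha_d:=d+1+\delta,
\]
and let $\kappa:=\alpha-d-1\in(0,\delta)$.

\subsection{Heavy-Tailed Random Walks}

Let $Z$ and $Y$ be walks from $0$ with kernels $Q$ and $P_a$. The kernel $Q$ is aperiodic and has finite variance. We use the following standard bounds, which come from the local limit theorem with chaining, the Fuk--Nagaev inequality and Bernstein's inequality (see \cite{LL,Na}):
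\begin{gather}
Q^n(z)\le Cn^{-d/2},\qquad Q^n(z)\ge cn^{-d/2}e^{-C|z|^2/n}\quad(|z|\le n,\ n\ge2),\label{eq:llt}\\
\P\big(\max_{i\le n}|Z_i|\ge r\big)\le Cnr^{-\alpha}\quad(n\le r^{3/2}),\label{eq:fn}\\
P_a^n(z)\le C|z|^{-d},\qquad\P\big(\max_{i\le n}|Y_i|\ge r\big)\le2d\,e^{-r^2/(2an+2r)}.\label{eq:healthy}
\end{gather}
If a sequence satisfies $|y_n|\le\zeta\sqrt q\le q/2$ for $q/2\le n<q$, then
\begin{equation}\label{eq:hit}
\P(Z_n=y_n\text{ for some }n<q)\ge ce^{-C\zeta^2}q^{1-d/2}/\log q.
\end{equation}
Indeed, \eqref{eq:llt} bounds the expected number of coincidences from below, and it bounds the expected number from the first one onward by $C\log q$.

Let $\xi_1,\xi_2,\dots$ be the steps of a $Q$-walk. Its \textbf{size} is the largest power of two $H\ge4$ such that $|\xi_n|\ge H$ for some $n\le H^{1+4\delta}$. If there is none, the size is $1$. The first such $n$ is the \textbf{delay}, and $\xi_n$ is the \textbf{leap}. For large $H$, $H\le|\xi|<2H$ and $n\le H^{1+4\delta}$,
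\begin{equation}\label{eq:leap}
\tfrac12Q(\xi)\le\P(\text{size }H,\text{ delay }n,\text{ leap }\xi)\le Q(\xi).
\end{equation}
So the probability $p_H$ of size $H$ is at most $CH^{-d+4\delta}$. Given the size, delay and leap, or given that the size is below a threshold, the remaining steps are independent, and each has law $Q$ conditioned on a centered ball.

Given a $Q$-walk $Z$ from a site $o$, we define walks $Z^x$ from all sites $x$. Let $e_1,\dots,e_d$ be the standard basis. Since $Q\ge c\sum_i(\delta_{e_i}+\delta_{2e_i})$, each step can be labeled $i$-\emph{flexible} with probability $2c$, in which case it is uniform on $\{e_i,2e_i\}$. The walk $Z^x$ copies the steps of $Z$, with one exception: while their $i$-th coordinates differ, it takes the other value at each $i$-flexible step. Then $Z^x$ is a $Q$-walk with the same size, delay and leap, and $Z^o=Z$. The $i$-th coordinate differences all follow one lazy simple random walk until they vanish. Hence
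\begin{equation}\label{eq:coal}
\P\big(Z^x_n\ne Z_n\text{ for some }x\in B(o,r)\big)\le Cr/\sqrt n,
\end{equation}
also conditionally on the size, delay and leap.

\subsection{A Construction that Commutes with Time Shifts}

For each size $H$, partition $\Z^d$ into cubes of side $\lceil\sqrt H\rceil$, called \textbf{cells}. For each site $o$, size $H$ and integer $u\ge0$, take an independent Poisson$(\lambda p_H)$ number of \textbf{candidates} with \textbf{origin} $o$ and \textbf{lag} $u$. Each candidate has three independent paths from $o$: a past $W$ and a future $Y$, both with kernel $P_a$, and a labeled $Q$-walk $Z$ conditioned to have size $H$. It also has a uniform label, used to order simultaneous events. The collection of all candidates is the \textbf{environment}.

An environment, a source, a starting time and a path for the planted particle determine a \textbf{history}, as follows. Let $T(x)$ be the activation time. For a candidate of size $H$, let $T_H(x)$ be the minimum of $T$ over the cell of $x$. The candidate is \textbf{born} at $o$ at time $t=T_H(o)+u$ if
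\begin{equation}\label{eq:birth}
T_H(W_n)>t-n\qquad\text{for all }n\ge1.
\end{equation}
Otherwise it is discarded. After birth it follows $Y$ until it shares a site $x$ with an infected particle, possibly at once. From then on it follows $Z^x$. Almost surely, finitely many candidates are born at each step, because $\sum_Hp_HH^{d/2}<\infty$. We only consider histories with this property.

This construction has the correct law. In the original model, extend the healthy paths to negative times, and assign to each particle the size of its eventual infected walk. Reveal a particle when it first stands in a cell that the infection has entered. Given everything revealed before time $t$, and the infected moves at time $t$, the unrevealed particles form a Poisson process on the paths that have avoided such cells. By reversibility, those revealed at $(o,t)$ are distributed as the candidates of lag $t-T_H(o)$ that satisfy \eqref{eq:birth}. These candidates have not been used before.

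We define every $T^v$ from the same environment, with starting time $0$ and independent planted paths. Changing the starting time simply shifts a history in time.

\subsection{Scales and Marks}

Let $L_0$ be large, depending on $Q$ and $\lambda$ but not on $a$. For $k\ge-1$, set
\begin{gather*}
L_k:=L_0^{(1+\eta)^k},\qquad s_k:=L_k^\delta,\qquad h_k:=L_ks_k^{-7d},\qquad R_k:=s_k^2L_k,\\
N_k:=s_k^{11d^2},\qquad b_k:=L_k^{0.6},\qquad\varepsilon_k:=L_k^{1-\theta},\qquad m_k:=N_k^2\varepsilon_k.
\end{gather*}
The factors $s_k$ and $N_k$ are negligible: $N_k^{10}\le L_k^{\theta/(100d)}$.

A candidate has \textbf{level} $k$ if its size lies in $[h_k,h_{k+1})$, and level $-2$ if its size is below $h_{-1}$. A \textbf{carrier} is a candidate of lag $0$ and level at least $-1$. For a carrier $J$ of size $H$, we write $o_J$ for its origin, $n_J$ for its delay, and $\ell_J$ for $o_J$ plus its leap. Its infection time in a given history is $I_J$. Its two \textbf{zones} are the departure zone $B(o_J,H^{0.9})$ and the landing zone $B(\ell_J,H^{0.9})$.

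A \textbf{marking of level $k$} is a rule that assigns a set of marked sites to each history, invariantly under time shifts. It is \textbf{sparse} if, for the random history from any fixed source, and any $z_1,\dots,z_n$ at mutual distance more than $20R_k$,
\[
\P\big(\text{each }B(z_i,R_k)\text{ contains a mark}\big)\le L_k^{-n/10}.
\]
Every marking of level $k$ has a \textbf{derived} marking of level $k+1$. It marks $z$ when $B(z,R_{k+1})$ contains two of the original marks at distance more than $30R_k$.

\begin{lemma}\label{lem:derived}
The marking derived from a sparse marking is sparse.
\end{lemma}

\begin{proof}
A derived mark in $B(z_i,R_{k+1})$ gives two points of a grid of mesh $\lfloor R_k\rfloor$, more than $20R_k$ apart, each within $R_k$ of an original mark. There are at most $(CR_{k+1}/R_k)^{2d}\le L_k^{0.03}$ choices for this pair, and $L_k^{0.03-0.2}\le L_{k+1}^{-0.1}$.
\end{proof}

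We will introduce a bounded number of markings at each level $k\ge0$, and we always include their successive derived markings. There are thus at most $C(k+1)$ markings of level $k$. Those defined explicitly in Section~\ref{sec:upper} are called \textbf{basic}.

\begin{definition}
A site is \textbf{$k$-calm} if, for every $j\ge k$, there is no basic mark of level $j$ within distance $4R_j$ of it. It is \textbf{$k$-clean} if, in addition, there is no mark of level $k$ within distance $4R_k$, and it lies in no zone of a carrier of level greater than $k$. A set is $k$-clean if all its sites are.
\end{definition}

\section{Upper Bounds on Activation Time and Locality}\label{sec:upper}

\subsection{A Rough Lipschitz Bound}

Let $\nu$ be the law of a two-sided $P_a$-walk with counting measure as its marginal. For a finite set $S$ of space-time points, let $\capa(S)$ be the $\nu$-measure of the paths through $S$. A path is \textbf{captured} at the first point where it meets an infected particle. For $U\subseteq\Z^d$, let $\mathsf N_U(t)$ be the number of infections in $U$ up to time $t$. Let $\mathsf A_U(t)$ be $\lambda$ times the $\nu$-measure of the paths captured in $U$ up to time $t$. Given the past and the current infected moves, the increment of $\mathsf N_U$ is Poisson, with mean the increment of $\mathsf A_U$, independently over disjoint sets $U$.

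At level $k$, put
\begin{gather*}
\Delta:=\lceil s_k\rceil,\qquad\rho:=\Delta^{1/2+\eta},\qquad r:=\Delta^{1/2+10\eta},\qquad\sigma_k:=\Delta^{1/2-5\eta},\\
n_0:=\lceil\Delta^\eta\rceil,\qquad n_*:=\lceil\Delta^{d/2-2\eta}\rceil.
\end{gather*}
For an infected particle at $(x,t)$, its \textbf{samples} are its space-time positions at the times $t+i\Delta$, $1\le i\le n_0$. It makes a \textbf{spark} of level $k$ at $(x,t)$ if its samples lie within distance $\rho$ of $x$ and have capacity at least $n_0/2$.

Each of the following five statements gives a basic marking of level $k$, which marks $z$ if the statement fails. In (a)--(c), $U$ ranges over the balls $B(z,i\rho)$ with $1\le i\le4d/\eta$.
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $\mathsf N_U(t)\ge\mathsf A_U(t)/2$ whenever $\mathsf A_U(t)\ge\sqrt{n_0}$.
\item Suppose $\sqrt{n_0}\le n\le n_*$ and at least $n$ particles are infected in $U$. Among the first $n$ there is a set of at least $n/4$ that make sparks when infected, and whose samples together have capacity at least half their number.
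\item Suppose at least $n_*$ particles are infected in $U$, and let $z'\in B(z,r)$. One of the first $n_*$ visits $z'$ within $r^2$ steps of its infection. One of them makes a spark in $B(z',r/4)$ exactly $\Delta$ steps after its infection.
\item Suppose $z$ is the corner of a cube in a fixed partition into cubes of side $\lceil\sqrt{L_k}\rceil$. The first infected particle to enter this cube, if any, makes a spark within distance $\sqrt{L_k}$ and time $\Delta^2$ of its entrance.
\item Let $q\in[b_k/4,b_{k+1}]$ be an integer, and let $t_*$ be the first time that $B(z,\sqrt q)$ contains at least $q^{d/2-0.9}$ infected particles. No infection occurs at $z$ during $[t_*+q,t_*+5q]$.
\end{enumerate}

\begin{lemma}\label{lem:five}
There is $a_1=a_1(Q)>0$ such that these markings are sparse for all $a\le a_1$.
\end{lemma}

\begin{proof}
We work in the original model and bound the failure probability for a fixed site and fixed parameters. Each bound comes from exposing randomness sequentially, and is either a single conditional probability or an exponential supermartingale bound. Sites more than $10R_k$ apart use different exposures, so their bounds multiply. A union bound over sites and parameters then gives sparseness.

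For (a), the martingale $\exp((1-e^{-1})\mathsf A_U-\mathsf N_U)$ gives the bound $e^{-c\sqrt{n_0}}$.

For (b) and (c), expose the whole future of each particle when it is infected. Let $\mathcal U$ be the set of paths through the samples of the earlier particles among the first $n$. Then $\nu(\mathcal U)\le n_*n_0$. By \eqref{eq:llt}, the expected measure of the paths in $\mathcal U$ through a given new sample is at most $C\Delta^{-d/2}\nu(\mathcal U)\le C\Delta^{-\eta}$. By Doob's inequality, the new particle moves farther than $\rho$ in $n_0\Delta$ steps with probability at most $C\Delta^{-\eta}$. So, with conditional probability at least $1/2$, it makes a spark and adds at least $n_0/2$ to the capacity. Thus (b) fails with probability at most $e^{-cn}$. In (c), each particle succeeds in the first task with probability at least $cr^{2-d}/\log r$, by \eqref{eq:hit}. It succeeds in the second with probability at least $c\Delta r^{-\alpha}$, by making one long jump. Both probabilities exceed $\Delta^{1/4}/n_*$, so (c) fails for a given $z'$ with probability at most $2e^{-\Delta^{1/4}}$.

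For (d), expose the entering particle for $n_0$ successive windows of length $n_0\Delta$, stopping if it moves farther than $\sqrt{L_k}$. The failure probability is at most $C\Delta^2L_k^{-\alpha/2}+2^{-n_0}$. A ball of radius $R_k$ meets at most $Cs_k^{2d}L_k^{d/2}$ cubes, so the total is at most $L_k^{-1/3}$.

For (e), at time $t_*$ expose the next $q$ steps of $\lceil q^{d/2-0.9}\rceil$ of the particles, each stopped on leaving $B(z,q)$. Consider a path that is at $z$ at a time in the window and has stayed in $B(z,\sqrt{c_1q\log q})$ for the preceding $5q$ steps. For small $c_1$, \eqref{eq:hit} and \eqref{eq:fn} show that each stopped particle meets this path with probability at least $q^{0.95-d/2}$. By \eqref{eq:healthy}, the other paths through $z$ in the window have measure at most $q^{-11d}$ if $a_1$ is small. Hence
\begin{equation}\label{eq:clear}
\E\big[\nu(\text{paths that visit $z$ in the window and avoid these particles})\,\big|\,\text{past}\big]\le q^{-10d}.
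\end{equation}
This measure exceeds $q^{-5d}$ with probability at most $q^{-5d}$. Otherwise, an infection at $z$ in the window raises the supermartingale $q^{5d\mathsf N}\exp(-q^{5d}\mathsf A)$ above $cq^{5d}$, where $\mathsf N$ and $\mathsf A$ refer to $z$ and this window. So (e) fails with probability at most $Cq^{-5d}\le CL_k^{-3d}$.
\end{proof}

\begin{proposition}\label{prop:lip}
Let $y$ be $k$-calm and $j\ge k$. For all $z,z'\in B(y,R_j)$, the time $T(z)$ is finite,
\begin{equation}\label{eq:lip}
|T(z)-T(z')|\le s_j|z-z'|+L_j^{0.53},
\end{equation}
and no infection occurs at $z$ after time $T(z)+b_j$.
\end{proposition}

\begin{proof}
We first assume only that there is no basic mark of level $j$ in $B(y,2R_j)$, for every $j\ge k$, and prove
\begin{equation}\label{eq:oneside}
T(y)<\infty,\qquad T(y)\le T(z)+s_k|z-y|+2L_k^{0.52}\quad\text{for }z\in B(y,R_k/2).
\end{equation}
Applying this at level $j$ to a bounded number of points between $z$ and $z'$ gives \eqref{eq:lip}.

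\emph{Step 1: an extremal spark.} For $j\ge k$, give a level-$j$ spark $(x,t)$ in $B(y,R_j)$ the value $t+\varphi_j(|x-y|)$, where
\[
\varphi_j(w):=\sigma_jw+2\sigma_{j+1}(w-R_j/4)_++L_j^{0.52}.
\]
Let $V$ be the infimum of these values. By (d),
\begin{equation}\label{eq:V}
V\le T(z)+\varphi_i(|z-y|)+L_i^{0.52}\qquad(i\ge k,\ z\in B(y,R_i/2)).
\end{equation}
Taking $z$ to be the source shows that $V<\infty$. Times are bounded below, so $V$ is attained, say by a spark $(x,t)$ of level $j$. From now on $\Delta,\rho,r,n_0,n_*$ refer to level $j$. We have $|x-y|<R_j/2$, since otherwise \eqref{eq:V} with $z=x$ and $i=j+1$ gives a smaller value. Minimality and \eqref{eq:V} now give two facts.
\begin{itemize}[itemsep=1pt]
\item Every level-$j$ spark $(x',t')$ in $B(x,R_j/2)$ has $t'\ge t-\Delta^{1/2-4\eta}|x'-x|$.
\item Every $z$ with $|z-x|\ge R_j/4$ has $T(z)\ge t-|z-x|^{1.1}$.
\end{itemize}

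\emph{Step 2: paths are captured nearby.} Let an infected particle be at $(z,t')$, where $|z-x|\le C\rho$ and $t'\le t+Cn_0\Delta$. We claim that the paths through $(z,t')$ that are captured farther than $\rho$ from $z$ have measure at most $1/10$.

By \eqref{eq:healthy}, we may restrict to paths that are within $\max(\rho,n^{1/2+\eta/4})$ of $z$ at time $t'-n$, for all $n\ge0$. Suppose such a path is captured at $(z',t'')$, with $w:=|z'-z|>\rho$. Then $t''\le t'-w^{2-\eta}\le t-w^{2-\eta}/2$. Since $w^{1-\eta}\ge\Delta^{1/2}$, the two facts show that $|z'-x|<R_j/4$ and that $B(z',2\rho)$ contains no spark up to time $t''$.

Cover $B(x,R_j/4)$ by balls of radius $\rho$ with bounded overlap. By (a) and (b), the paths captured in one ball before its first spark have measure at most $2n_0/\lambda$. By the Markov property and \eqref{eq:healthy}, a path captured at distance $w$ goes on to $(z,t')$ with probability at most $Cw^{-d}$. Summing over the balls gives $Cn_0\rho^{-d}\log R_j$, which proves the claim.

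\emph{Step 3: growth.} By the claim, if a set $S$ of such points has $\capa(S)\ge|S|/2$, then paths of measure at least $|S|/3$ are captured within distance $\rho$ of $S$, by the last time in $S$. Applying this and (a) to the samples of our spark gives $\mathsf N_{B(x,2\rho)}(t+n_0\Delta)\ge\sqrt{n_0}$. Applying it with (a) and (b) gives, for $\sqrt{n_0}\le n\le n_*$,
\[
\mathsf N_{B(x,2i\rho)}(t+in_0\Delta)\ge n\quad\Longrightarrow\quad\mathsf N_{B(x,2(i+1)\rho)}(t+(i+1)n_0\Delta)\ge n\sqrt{n_0}.
\]
After at most $d/\eta$ rounds there are $n_*$ infections, and (c) applies.

If $|x-y|\ge r$, then (c) gives a spark at least $r/2$ closer to $y$ by time $t+Cn_0\Delta$. This contradicts minimality, because $\sigma_jr=\Delta^{1+5\eta}$. So $|x-y|<r$, and (c) gives $T(y)\le t+2r^2\le V$. Now \eqref{eq:oneside} follows from \eqref{eq:V} with $i=k$.

\emph{Step 4: late infections.} Return to the setting of the proposition, and let $w>b_j$. Choose $i\ge j$ with $b_i<w\le b_{i+1}$, and put $q:=\lfloor w/3\rfloor$. By \eqref{eq:lip}, all sites of $B(z,\sqrt q)$ are first visited within time $2L_i^{0.53}$ of $T(z)$. So at some time at least $q^{d/2}/(5L_i^{0.53})\ge q^{d/2-0.9}$ of them hold infected particles. Thus $|t_*-T(z)|\le2L_i^{0.53}$, and (e) excludes an infection at $z$ at time $T(z)+w$.
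\end{proof}

\begin{lemma}\label{lem:all}
Almost surely, for all large $t$, there is no healthy particle at time $t$ on any site $z\in B(0,t^{1.1})$ with $T^0(z)\le t-t^{0.9}$. In particular, every particle is eventually infected.
\end{lemma}

\begin{proof}
By Borel--Cantelli, for all large $j$ the ball $B(0,4R_j)$ has no level-$j$ mark of types (a)--(e). These are the only marks used in Proposition~\ref{prop:lip}. By \eqref{eq:clear} and Borel--Cantelli, for all large $q$ and all $|z|\le q^2$, no healthy particle is at $z$ during $[t_*+q,t_*+5q]$. Take $q:=\lfloor(t-T^0(z))/3\rfloor$. As in Step~4, $|t_*-T^0(z)|\le t^{0.6}$, so this window contains $t$. Finally, a particle that stayed healthy would eventually lie in $B(0,t^{0.6})$, where $T^0\le t^{0.7}$.
\end{proof}

From now on, we only consider histories in which every candidate that is born is eventually infected.

\subsection{Which Particles Reach the Front}

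At level $k$, call a candidate \textbf{eligible} if it has size $H<h_k$ and lag $u\le b_k$, and $W_1,\dots,W_u$ lie outside the cell of its origin $o$. Put a basic mark of level $k$ at $o$ if some eligible candidate there violates one of the following conditions.
\begin{enumerate}[label=(E\arabic*),itemsep=2pt]
\item $|W_n-o|$ and $|Y_n-o|$ are at most $(b_k+n)^{0.55}$ for all $n$.
\item If $H<h_{k-1}$, then $|Z^x_n-x|\le L_{k-1}+n^{1/(1+3\delta)}$ for all $n$ and all $x\in B(o,L_k)$.
\item If $H\ge h_{k-1}$, then it is a carrier $J$, the only one of level $k-1$ at $o$, and its cell contains $B(o,H^{1/3})$. For every $x$ in this ball, $|Z_n^x-o|\le H^{0.9}$ for $n<n_J$, and
\[
Z^x_n=Z_n,\qquad|Z_n-\ell_J|\le\tfrac12(H+n-n_J)^{0.9}\qquad\text{for }n\ge n_J.
\]
\end{enumerate}
Also mark the source if the planted path violates the bound in (E2). At level $0$ only, also mark $o$ if, for some candidate at $o$ with size below $h_0$ and lag at most $b_0$, either $W$ or $Y$ moves during its first $L_0$ steps.

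\begin{lemma}\label{lem:env}
These markings are sparse if $a\le L_0^{-d-4}$.
\end{lemma}

\begin{proof}
Different sites are marked independently, so it suffices to bound the expected number of marks in a ball of radius $R_k$. Violations of (E1) are stretched-exponentially unlikely by \eqref{eq:healthy}. The same holds for (E2) by Bernstein's inequality, since the first $n$ steps are bounded by $2\max(h_{k-1},n^{1/(1+4\delta)})$. The planted path has size at least $h_{k-1}$ with probability at most $L_k^{-1}$.

Consider (E3). The eligible candidates of positive lag correspond to paths that enter a cell from outside within time $b_k$. Their mean number per cell is at most $Cp_HH^{(d-1)/2}\sqrt{b_k}$. A fraction at most $CH^{-1/6}$ of the carriers are within $H^{1/3}$ of the boundary of their cell. By \eqref{eq:fn}, \eqref{eq:leap} and \eqref{eq:coal}, the remaining conditions also fail with probability at most $CH^{-1/6}$. So the expected number of violations is at most
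\[
CR_k^d\,h_{k-1}^{-d+4\delta-1/6}\le L_k^{-1/8}.
\]
The extra rule at level $0$ contributes at most $CaR_0^db_0L_0\le L_0^{-1}$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $y$ be $k$-calm.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=2pt]
\item Let $J$ be a carrier of size $H$ and level $j-1$, with $j\ge k$ and $o_J\in B(y,R_j/2)$. Then $J$ is born, it is infected in $B(o_J,H^{1/3})$, and
\[
|I_J-T(o_J)|\le\varepsilon_{j-1},\qquad T(\ell_J)\le I_J+n_J+\varepsilon_{j-1}.
\]
\item Let $y$ be $k$-clean, and let an infected particle be at $y$ at a time $t\le T(y)+b_k$. Then one of the following holds. It is planted or has level at most $k-2$, and its origin and place of infection are in $B(y,3L_{k-1})$. Or it is a carrier $J$ of level $k-1$ or $k$, and $y$ is in its departure zone if $t<I_J+n_J$ and in its landing zone otherwise.
\item If $k=0$, a candidate of negative level with origin $o\in B(y,R_0/2)$ is born if and only if its lag is $0$. It is then infected at $o$ at time $T(o)$.
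\end{enumerate}
\end{lemma}

\begin{proof}
Consider a candidate that is born, with size $H<h_j$ and origin $o\in B(y,R_j/2)$, where $j\ge k$. If its lag $u$ is positive, \eqref{eq:birth} forces $W_1,\dots,W_u$ to lie outside its cell. With $n=1$ and \eqref{eq:lip}, it also gives $u\le b_j$. So the candidate is eligible.

Suppose it is infected at $x$, at time $n$ after its birth. Let $i\ge j$ be least with $x\in B(y,R_i)$. The infection occurs by time $T(x)+b_i$. So \eqref{eq:lip} and (E1) give $n\le s_i(b_j+n)^{0.55}+2b_i$, whence $n\le3b_i$ and $|x-o|\le3L_i^{0.33}$. This forces $i=j$. Writing $I$ for the infection time, we obtain
\begin{equation}\label{eq:prompt}
|x-o|\le3L_j^{0.33}\le h_{j-1}^{1/3},\qquad|I-T(o)|\le4b_j.
\end{equation}
Also, for any past $W$ from such an $o$ that satisfies (E1), applying \eqref{eq:lip} at the least level whose ball contains the cell of $W_n$ gives
\begin{equation}\label{eq:past}
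T_H(W_n)>T_H(o)-n/2\qquad\text{for }n\ge b_j.
\end{equation}

(i) By (E1) and (E3), $W_n$ stays in the cell for $n\le b_j$. With \eqref{eq:past}, this proves \eqref{eq:birth}. The rest follows from \eqref{eq:prompt}, (E3) and \eqref{eq:lip}.

(ii) Let $j\ge k$ be least such that the origin is in $B(y,R_j/2)$ and, unless the particle is planted, its size is below $h_j$. Suppose first that (E2) applies, and that the particle has moved a distance $w>2L_{j-1}$ since its infection. This takes time at least $(w/2)^{1+3\delta}$. But $t\le T(y)+b_k$ and \eqref{eq:lip} allow time at most $s_jw+2b_j$, which is smaller. So the origin is in $B(y,3L_{j-1})$, and minimality gives $j=k$.

Otherwise the particle is a carrier $J$ of level $j-1$. Before its leap it is in its departure zone. After its leap, being at distance $w>H^{0.9}$ from $\ell_J$ takes time at least $w^{10/9}$, whereas at most $2s_jw+2b_j$ is allowed. So $y$ is in the stated zone, and cleanness gives $j-1\le k$.

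(iii) The paths $W$ and $Y$ stay at $o$ for $L_0$ steps. This excludes a positive lag. For lag $0$, it gives \eqref{eq:birth} together with \eqref{eq:past}, and the particle is still at $o$ at time $T(o)\le T_H(o)+b_0$.
\end{proof}

\section{Comparison with First-Passage Percolation}\label{sec:rg}

\subsection{Disagreements between Two Histories}

Consider two histories, and use primes for the second. They may have different sources, starting times and environments. They are \textbf{$k$-compatible} if their environments have the same candidates of level at most $k$. Common candidates are regarded as the same particle. The two planted particles are regarded as different.

There is a \textbf{disagreement} at $(y,t)$ if $T(y)\ne T'(y)$ and $t=T(y)\wedge T'(y)$, or if some candidate is infected at $(y,t)$ in exactly one history. A site with a disagreement is \textbf{discrepant}, and $\tau(y)$ denotes the time of its first disagreement. A carrier is discrepant if $I_J\ne I'_J$, and then we put $\tau_J:=I_J\wedge I_J'$.

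To each discrepant site $y$ we assign a particle, its \textbf{cause}, and, unless the cause is planted, another discrepant site, its \textbf{predecessor}. There are two cases.

\emph{Case 1: some planted or previously infected particle is at $y$ at time $\tau(y)$ in one history, and this is false in the other.} This particle is the cause. Its place and time of infection cannot be the same in both histories. The predecessor is its place of infection in the history in which it comes to $y$. This case always applies if $T(y)\ne T'(y)$.

\emph{Case 2: otherwise.} Both histories have an infected particle at $y$ at time $\tau(y)$, and some candidate is infected there in only one of them. This candidate is the cause. If it is born at the same time in both histories, then it was infected earlier in the other one, and that place is the predecessor. If not, then by \eqref{eq:birth} the values $T_H$ and $T_H'$ differ, with minimum at most $\tau(y)$, on its own cell or, failing that, on a cell of its past at which \eqref{eq:birth} fails in the other history. The predecessor is a site attaining that minimum. (We will only need predecessors when the cause is common to both environments.)

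Let the \textbf{rank} of $y$ be $2\tau(y)$ in Case~1 and $2\tau(y)+1$ in Case~2. The predecessor has strictly smaller rank.

\begin{lemma}\label{lem:cause}
Let $y$ be discrepant, and $k$-clean for each of two $k$-compatible histories. Then
\begin{equation}\label{eq:tau}
0\le\tau(y)-T(y)\wedge T'(y)\le b_k,
\end{equation}
and one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item The cause is planted, and its source is in $B(y,3L_{k-1})$.
\item The cause has level at most $k-2$, and the predecessor is in $B(y,4L_{k-1})$.
\item The cause is a carrier of level $k-1$ or $k$ that has not leapt. Both $y$ and its predecessor are in its departure zone.
\item The cause is a carrier $J$ of level $k-1$ or $k$ that has leapt. Then $y$ is in its landing zone, $J$ is discrepant, and $\tau_J+n_J\le\tau(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:lip} gives \eqref{eq:tau}, so Lemma~\ref{lem:local}(ii) applies to the cause. A predecessor that is a place of infection is located by \eqref{eq:prompt}. If \eqref{eq:birth} fails in the other history, it fails for some $n\le2b_k$, by \eqref{eq:past}, and (E1) locates that cell. A carrier as in (iii) is born in both histories, by Lemma~\ref{lem:local}(i). In (iv), the path after the leap does not depend on the place of infection, by (E3). So $I_J=I_J'$ would put $J$ at $y$ at time $\tau(y)$ in both histories.
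\end{proof}

\subsection{The Metrics and the Inductive Statement}

We define directed shortest-path metrics $D_k$ on $\Z^d$, where $D_k$ depends only on the candidates of level below $k$. When $k$ is fixed, we drop it from $L_k,s_k,h_k,R_k,N_k,\varepsilon_k,m_k$, and we put $M:=L_{k+1}/L_k$.

We first need an auxiliary metric $\uD_k$. It has edges of cost $1$ between sites at distance $1$. For each candidate of lag $0$ and level below $k$, it has edges $o\to Z_n$ of cost $n$ for all $n\ge1$, and, for a carrier, also the edge $o_J\to\ell_J$ of cost $n_J$. Let $c_0$ be the constant of Lemma~\ref{lem:slow}.

The metric $D_0$ has an edge $x\to y$ of cost $s_0|x-y|+b_0$ whenever $|x-y|\le h_0$. It also has the edges $o\to Z_n$ of $\uD_0$ whose length is at most $3h_0$.

Suppose $D_k$ is defined. For a carrier $J$ of level $k$, put
\[
g_J(y):=I_J+n_J+D_k(\ell_J,y).
\]
This is the predicted time at which infection reaches $y$ through the leap of $J$.

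\begin{definition}
Fix a history and a carrier $J'$ of level $k$. A \textbf{competitor} for $J'$ is a carrier $J$ of level $k$ with $|\ell_J-o_{J'}|\le2L$. It is a \textbf{parent} of $J'$ if $g_J(o_{J'})\le T(o_{J'})+m/2$. We call $J'$ \textbf{contested} if some competitor has delay below $L^{1-\theta/2}$, or if two competitors have values $g_J(o_{J'})$ that differ by at most $m$. A site $z$ is \textbf{good} if $B(z,3R)$ is $k$-clean and does not contain the source.
\end{definition}

The metric $D_{k+1}$ has three kinds of edges.
\begin{enumerate}[label=(D\arabic*),itemsep=2pt]
\item $x\to y$, of cost $D_k(x,y)+m$, whenever $|x-y|\le2L$.
\item $o_J\to\ell_J$, of cost $n_J+m$, for each carrier $J$ of level $k$.
\item $o_J\to o_{J'}$, of cost $w$, whenever there is \emph{some} history, with the given candidates of level at most $k$, in which $o_{J'}$ is good, $J'$ is uncontested with parent $J$, and $I_{J'}-I_J=w$.
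\end{enumerate}
The history in (D3) may have any source and any candidates of higher level, so $D_{k+1}$ does not depend on these. It is measurable for the completed $\sigma$-field of the levels up to $k$, by the measurable projection theorem.

The remaining markings are as follows. The first three have level $k$ and the last two have level $k+1$. Thus $k$-cleanness involves only $D_0,\dots,D_k$, and the definitions are not circular. We mark $z$ in each of these cases.
\begin{enumerate}[label=(M\arabic*),itemsep=2pt]
\item More than $N$ carriers of level $k$ have $o_J$ or $\ell_J$ in $B(z,4R)$. We then call $z$ \textbf{crowded}.
\item There is a self-avoiding chain of $\lfloor L/(20h)\rfloor$ touching cubes, starting with that of $z$, of which at least half are quick. Here $\Z^d$ is partitioned into cubes of side $\lceil5h\rceil$, and a cube is \textbf{quick} if $\uD_k(p,q)<2c_0h$ for some $p$ in it and some $q$ with $|q-p|\ge5h$.
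\item (M2) does not occur, but for some $x$ with $L/2\le|x-z|\le3L$ there is no carrier $J$ of level $k$ with $o_J,\ell_J\in B(z,L)$ and
\begin{equation}\label{eq:shortcut}
D_k(x,o_J)+n_J+D_k(\ell_J,z)\le D_k(x,z)-m.
\end{equation}
\item More than $N^2$ contested carriers of level $k$ have uncrowded origins in $B(z,L^{1+\theta/(3d)})$.
\item For some size $H$ of level $k$, more than $s$ fast carriers of size $H$ have origins in $B(z,s^2(H+L))$. Here $J$ is \textbf{fast} if $n_J\le H/N$.
\end{enumerate}

\begin{proposition}\label{prop:main}
For every $k\ge0$, the edges of $D_k$ have length at most $3h_k$, and
\begin{equation}\label{eq:Dbounds}
\tfrac12\uD_k(x,y)\le D_k(x,y)\le2s_k|x-y|+\varepsilon_k.
\end{equation}
Moreover, the following deterministic statements hold.
\begin{itemize}[itemsep=3pt]
\item[$(\mathrm A_k)$] If $B(y,R_k)$ is $k$-clean and $|x-y|\le4L_k$, then $T(y)\le T(x)+D_k(x,y)+\varepsilon_k$.
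\item[$(\mathrm B_k)$] Let $B(y,R_k)$ be $k$-clean for two $k$-compatible histories, and let $y$ be discrepant. There is a discrepant $x\in B(y,2L_k)$, of rank at most that of $y$, such that
\[
\tau(x)+D_k(x,y)\le\tau(y)+\varepsilon_k,
\]
and either $|x-y|\ge L_k$, or the cause of $x$ is a planted particle or a carrier of level $k$.
\end{itemize}
\end{proposition}

We record a consequence of the first sentence. Consider a $D_k$-path that ends at a site $z$ without an (M2) mark and starts at distance at least $L/2$ from $z$. The cubes it visits contain a chain as in (M2). So it has at least $cL/h$ disjoint subpaths, inside $B(z,L/2)$, whose endpoints $p,q$ satisfy
\begin{equation}\label{eq:pieces}
5h\le|p-q|\le8h,\qquad D_k(p,q)\ge c_0h,
\end{equation}
and whose starting points are $20h$ apart. In particular, its cost is at least $cL$. In the setting of $(\mathrm A_k)$, a geodesic from $x$ to $y$ costs at most $9sL$, so it stays in $B(y,CsL)\subseteq B(y,R/2)$.

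\begin{proof}[Proof of Proposition~\ref{prop:main} for $k=0$]
The bounds \eqref{eq:Dbounds} are immediate. By \eqref{eq:lip} and Lemma~\ref{lem:local}(iii), $T$ increases along each edge of a geodesic by at most its cost. This is $(\mathrm A_0)$.

For $(\mathrm B_0)$, suppose that a cause has negative level. By Lemma~\ref{lem:local}(iii), it is infected in both histories at the first visit to its origin. This rules out Case~2, where $T(y)=T'(y)$. So the predecessor is its origin, which is joined to the current site by an edge of $D_0$ of cost at most the difference of their times $\tau$. Follow predecessors until one of the two alternatives in $(\mathrm B_0)$ occurs.
\end{proof}

\subsection{Exact Passage Times between Leaps}

In this subsection and the next, we assume Proposition~\ref{prop:main} at level $k$. Carriers have level $k$ unless stated otherwise. If $y$ is within distance $L$ of a good site and $|\ell_J-y|\le2L$, then Lemma~\ref{lem:local}(i) and $(\mathrm A_k)$ give
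\begin{equation}\label{eq:g}
|I_J-T(o_J)|\le\varepsilon,\qquad T(y)\le g_J(y)+2\varepsilon.
\end{equation}
The next lemma says that every disagreement comes from a nearby leap.

\begin{lemma}\label{lem:leap}
Let $z$ be good for two $k$-compatible histories, and let $y\in B(z,L)$ be discrepant. There is a discrepant carrier $J$ with $|\ell_J-y|\le L$, $\tau_J+n_J\le\tau(y)$, and
\[
\tau_J+n_J+D_k(\ell_J,y)\le\tau(y)+m/10.
\]
\end{lemma}

\begin{proof}
Apply $(\mathrm B_k)$ repeatedly, starting from $y$, and stop as soon as we leave $B(y,L/2)$. If an application ends inside this ball, the cause is a carrier $J$, as there is no source nearby. If $J$ has leapt, stop. Otherwise move to a discrepant site of least rank in the departure zone of $J$, and continue. By Lemma~\ref{lem:cause}(iii), the same $J$ cannot produce such a move again. So there are at most $N$ such moves, and each has $D_k$-length at most $2\varepsilon$. The final site $x\in B(y,3L)$ therefore satisfies $\tau(x)\le\tau(y)$ and
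\begin{equation}\label{eq:chain}
\tau(x)+D_k(x,y)\le\tau(y)+(3N+1)\varepsilon.
\end{equation}
If we stopped at a leap, Lemma~\ref{lem:cause}(iv) and $D_k(\ell_J,x)\le2\varepsilon$ finish the proof.

Otherwise $|x-y|\ge L/2$. Take $J$ as in \eqref{eq:shortcut}, with $y$ in place of $z$. In one of the histories, $T(x)\le\tau(x)$. In that history, \eqref{eq:g} and $(\mathrm A_k)$ give
\[
T(y)\le T(x)+D_k(x,o_J)+n_J+D_k(\ell_J,y)+4\varepsilon\le\tau(y)-m/2,
\]
where we used \eqref{eq:shortcut} and \eqref{eq:chain}. This contradicts \eqref{eq:tau}.
\end{proof}

Compare a history with its shift by one time unit. Then every site is discrepant, and $\tau=T$. So Lemma~\ref{lem:leap} shows that every carrier with a good origin has a parent. If the carrier is uncontested, the parent is unique by \eqref{eq:g}.

\begin{lemma}\label{lem:exact}
Let $J,J',w$ be as in \textup{(D3)}. Then
\begin{equation}\label{eq:w}
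|w-n_J-D_k(\ell_J,o_{J'})|\le m/2+\varepsilon.
\end{equation}
Consider any history with the same candidates of level at most $k$ in which $o_{J'}$ is good. Then $I_{J'}\le I_J+w+m$. If $J'$ is uncontested, then $I_{J'}\le I_J+w$, with equality when $J$ is its parent.
\end{lemma}

\begin{proof}
The bound \eqref{eq:w} follows from \eqref{eq:g} and the definition of a parent, in the history that witnesses (D3). In the given history, $I_{J'}\le g_J(o_{J'})+3\varepsilon\le I_J+w+m$. If $J'$ is uncontested with parent $J_1\ne J$, then $g_{J_1}(o_{J'})<g_J(o_{J'})-m$, and the same bound through $J_1$ gives $I_{J'}\le I_J+w$.

Finally, suppose that $J'$ is uncontested with parent $J$. Compare the given history with the witness, shifted in time so that $I_J=I'_J$. Suppose that $J'$ is discrepant. Its earlier place of infection $y$ is then discrepant, with
\[
\tau(y)\le\tau_{J'}\le T(o_{J'})\wedge T'(o_{J'})+\varepsilon,\qquad D_k(y,o_{J'})\le2\varepsilon.
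\]
Lemma~\ref{lem:leap} gives a discrepant competitor $J_2$ with
\[
\tau_{J_2}+n_{J_2}+D_k(\ell_{J_2},o_{J'})\le T(o_{J'})\wedge T'(o_{J'})+m/2.
\]
So $J_2$ is a parent of $J'$ in one of the two histories, and hence $J_2=J$. But $J$ is not discrepant. Therefore $I_{J'}=I'_{J'}=I_J+w$.
\end{proof}

\subsection{The Induction Step}

Suppose that $B(y,R_{k+1})$ is $(k+1)$-clean, for one history or for two $(k+1)$-compatible histories. There is no derived mark at $y$, so the marks in this ball of each level-$k$ marking fit in a ball of radius $30R$. At most $2N_{k+1}$ zones of level $k+1$ meet $B(y,R_{k+1})$, and each has radius at most $L$. Hence there are at most $3N_{k+1}$ \textbf{bad balls} of radius $40R$ that cover every site of $B(y,R_{k+1}/2)$ within distance $L$ of a site that is not good.

\begin{lemma}\label{lem:count}
Consider a sequence of sites in $B(y,R_{k+1}/2)$. Suppose that $n_1$ of its steps have length at most $100R$, and that each other step is a \textbf{hop} from some $o_J$ to a site of $B(\ell_J,2L)$. Suppose that the hops use distinct carriers, of total delay $t$. Then, in each of the histories, the number of contested carriers with a good origin on the sequence is at most
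\[
L^{-\theta/(4d)}\,(M+t/L+n_1).
\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be the total length of the steps. For every $w\ge1$, the sequence is covered by $1+\Gamma/w$ balls of radius $w$ centered on it. A hop whose carrier is not fast has length at most $N^2n_J$. As there is no (M5) mark, the fast hops have total length at most
\[
\sum_H2(H+L)\,s\Big(1+\frac{\Gamma}{s^2(H+L)}\Big)\le L_{k+1}+\frac\Gamma2,
\]
the sum being over the $O(\log L)$ sizes of level $k$. So $\Gamma\le2(L_{k+1}+N^2t+100Rn_1)$. As there is no (M4) mark, the required number is at most $N^2(1+\Gamma L^{-1-\theta/(3d)})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} at level $k+1$]
The bound on edge lengths is clear, and the upper bound in \eqref{eq:Dbounds} follows by using (D1) edges. In (D3) we have $n_J\ge L^{1-\theta/2}$, so \eqref{eq:w} gives
\[
w\ge(1-L^{-\theta/3})\big(n_J+D_k(\ell_J,o_{J'})\big).
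\]
By induction, $D_{k+1}\ge\prod_{j\le k}(1-L_j^{-\theta/3})\,\uD_{k+1}\ge\frac12\uD_{k+1}$. We will also use that, for any fixed $C$ and large $L_0$,
\begin{equation}\label{eq:budget}
Cm\,L^{-\theta/(4d)}s_{k+1}M+CN_{k+1}s_{k+1}R\le\varepsilon_{k+1}.
\end{equation}
Indeed, $\varepsilon_{k+1}=\varepsilon ML^{-\theta/(100d)}\ge L^{1+\eta/2}$.

\emph{Proof of $(\mathrm A_{k+1})$.} Put $\widetilde T(o_J):=I_J$ at origins of carriers, which are distinct by (E3), and $\widetilde T:=T$ elsewhere. Then $|\widetilde T-T|\le\varepsilon$. Follow a geodesic from $x$ to $y$. Whenever it reaches a bad ball, skip to its last vertex in that ball. This happens at most $3N_{k+1}$ times. Over each skip and the edge just before it, $\widetilde T$ increases by at most the cost of that edge plus $Cs_{k+1}R$, by \eqref{eq:lip}, Lemma~\ref{lem:local}(i) and \eqref{eq:w}.

Every other edge ends at a good site. By $(\mathrm A_k)$ and Lemmas~\ref{lem:local}(i) and \ref{lem:exact}, the increment of $\widetilde T$ minus the cost of the edge is at most
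\[
\begin{cases}
-m/2&\text{for (D1)},\\
0&\text{for (D2), and for (D3) if $J'$ is uncontested},\\
m&\text{for (D3) if $J'$ is contested}.
\end{cases}
\]
Let $n_1$ and $n_c$ count the edges of the first and last kinds. The total delay is at most $2D_{k+1}(x,y)\le Cs_{k+1}L_{k+1}$. So Lemma~\ref{lem:count} gives $n_c\le L^{-\theta/(4d)}(Cs_{k+1}M+n_1)$. Summing the increments and using \eqref{eq:budget} proves $(\mathrm A_{k+1})$.

\emph{Proof of $(\mathrm B_{k+1})$.} Starting from $y$, we move backward through discrepant sites and discrepant carriers. A carrier $J$ has position $o_J$ and time $\tau_J$. There are four moves.
\begin{enumerate}[itemsep=2pt]
\item Suppose we are at a carrier $J'$ that is uncontested and has a good origin in both histories, and say $I_{J'}<I'_{J'}$. Move to its parent $J$ in the first history. That history witnesses a (D3) edge of cost $w=I_{J'}-I_J$. By Lemma~\ref{lem:exact}, $I'_J\ge I'_{J'}-w>I_J$. So $J$ is discrepant and $\tau_J=\tau_{J'}-w$.
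\item From any other carrier, move to its earlier place of infection.
\item From a site outside the bad balls, move to the carrier given by Lemma~\ref{lem:leap}.
\item From a site in a bad ball, move to a discrepant site of least rank in that ball, and apply Lemma~\ref{lem:cause} at level $k+1$. If the cause is planted or has level $k+1$, stop. If it is a carrier of level $k$ that has leapt, move to that carrier. Otherwise move to the predecessor, which is within distance $4L$.
\end{enumerate}
We also stop on reaching a site at distance at least $L_{k+1}$ from $y$. At a carrier at distance at least $3L_{k+1}/2$ we always use move~2. Ranks of sites never increase and times of carriers strictly decrease, and each move~4 that does not stop lowers the rank strictly. So the procedure ends, at a site $x\in B(y,2L_{k+1})$ that satisfies one of the two alternatives in $(\mathrm B_{k+1})$. No carrier occurs twice, and move~4 is used at most once for each bad ball.

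Compare the $D_{k+1}$-distance from the new position to the old one with the drop in time. The excess is at most $0$ for move~1, at most $3m$ for moves~2 and~3, and at most $CsR$ for move~4. Let $n_c$ count the visited carriers whose origin is good in both histories but which are contested in at least one. Apart from the last move, move~2 either starts at such a carrier or ends in a bad ball. Move~3 is either the first move or follows move~2 or~4. So at most $C(n_c+N_{k+1})$ moves are not of type~1.

The delay of each hop is at most twice the corresponding drop in time. The total drop is at most $Cs_{k+1}L_{k+1}$, by \eqref{eq:lip} and \eqref{eq:tau}. Lemma~\ref{lem:count} therefore gives
\[
n_c\le CL^{-\theta/(4d)}(s_{k+1}M+n_c),\qquad\text{and so}\qquad n_c\le CL^{-\theta/(4d)}s_{k+1}M.
\]
By \eqref{eq:budget}, the total excess is at most $\varepsilon_{k+1}$.
\end{proof}

\subsection{Sparseness of the Remaining Marks}

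\begin{lemma}\label{lem:M}
The markings \textup{(M1)--(M5)} are sparse.
\end{lemma}

\begin{proof}
(M1) If $n$ separated balls $B(z_i,R)$ contain marks, then at least $nN/2$ carriers have $o_J$ or $\ell_J$ in $\bigcup_iB(z_i,5R)$. The number of such carriers is Poisson with mean at most $CnR^dh^{-d+4\delta}\le nN/s$.

(M2) By Lemma~\ref{lem:slow}, a cube is quick with probability at most $h^{-\kappa/2}$, and these events have a bounded range of dependence in units of cubes. Counting chains shows that a site is marked with probability at most $e^{-L/(40h)}$. Separated balls are independent.

(M3) Condition on the levels below $k$, which determine $D_k$ and (M2). Fix $x,z$ and a geodesic between them, and take the $cs^{7d}$ pairs $(p,q)$ in \eqref{eq:pieces}. By \eqref{eq:Dbounds}, any carrier with
\[
|o_J-p|\le h/s^2,\qquad|\ell_J-q|\le h/s^2,\qquad n_J\le h/s
\]
satisfies \eqref{eq:shortcut}, and it has level $k$. By \eqref{eq:leap}, the number of such carriers is Poisson with mean at least
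\[
cs^{7d}\,(h/s^2)^{2d}\,(h/s)\,h^{-d-\alpha}=cs^{3d-1}h^{-\kappa}\ge s.
\]
This is where we need $\alpha$ to be very close to $d+1$. Take a union bound over $x$ and $z$. Separated balls are conditionally independent.

(M4) Condition on everything except the infected walks of the carriers of level $k$, and also on the sizes and leaps of these walks. This determines $D_k$, the competitors and the crowded sites. Run the history, and expose each of these walks when its carrier is infected. The history has not used the walk before that moment. So, by \eqref{eq:leap}, the delay takes any given value with conditional probability at most $2/h$.

Say that $J$ \emph{clashes} if it is a competitor for some $J'$ with uncrowded origin, and either $n_J<L^{1-\theta/2}$, or $g_J(o_{J'})$ is within $m$ of the value of a competitor exposed earlier. There are at most $N$ choices of $J'$, and at most $N$ competitors for each. When $J$ is exposed, $I_J$ and the earlier values are known. So $J$ clashes with conditional probability at most
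\[
C(L^{1-\theta/2}+N^2m)/h\le NL^{-\theta/2}.
\]
A mark at $z$ requires more than $N$ clashes among a known set of at most $CNL^{\theta/3}$ carriers. This has probability at most $e^{-N}$. The sets are disjoint for separated sites, so the bounds multiply.

(M5) By \eqref{eq:leap}, the number in question is Poisson with mean at most $Cs^{2d}(H+L)^dH^{1-\alpha}/N\le1$. Separated balls are independent.
\end{proof}

\section{The Limit Shape}\label{sec:final}

Choose $L_*$ so that everything above holds for all $L_0\in[L_*,L_*^{1+\eta}]$, and put $a_0:=\min(a_1,L_*^{-2(d+4)})$. Every large number equals $L_k$ for some such $L_0$ and some $k$. The coupling of the processes $T^v$ does not depend on $L_0$.

\begin{proposition}\label{prop:final}
Let $a\le a_0$. There are $c,\Lambda>0$ such that, for every large $n$, there is a random function $D$ with the following property. For every ball $B$ of radius $n$ and every $v\in B$, with probability at least $1-n^{-c}$, for all $x,y\in B$,
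\begin{gather}
|T^v(x)-T^v(y)|\le\Lambda|x-y|+n^{1-c},\label{eq:f1}\\
T^v(y)\le T^v(x)+D(x,y)+n^{1-c},\qquad D(v,y)\le T^v(y)+n^{1-c},\label{eq:f2}\\
T^v(y)\ge cn\qquad\text{if }|y-v|\ge n/2.\label{eq:f3}
\end{gather}
\end{proposition}

\begin{proof}
Choose the scales so that $n=L_k^{1-\theta/2}$, and let $D:=D_k$. Then $\varepsilon_k\le n^{1-\theta/2}$. The probability that a zone of level at least $j$ meets a given ball of radius $w$ is at most
\[
C\sum_{H\ge h_j}(w+H^{0.9})^dH^{-d+4\delta},
\]
where $H$ runs over sizes. Combine this with Lemmas~\ref{lem:derived}, \ref{lem:five}, \ref{lem:env} and \ref{lem:M}. For any fixed $C_1$, with probability $1-n^{-c}$, the ball $B(v,2R_k)$ is $k$-clean and no zone of level $k$ meets $B(v,C_1n)$. By Lemma~\ref{lem:slow} on dyadic scales, we may also assume that
\begin{equation}\label{eq:lower}
D(x,y)\ge c|x-y|\qquad\text{whenever }y\in B\text{ and }|x-y|\ge n/2.
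\end{equation}

Statement $(\mathrm A_j)$ remains true with $D_j(x,y)$ replaced by $\Lambda_j|x-y|$, where $\Lambda_0:=s_0$ and $\Lambda_{j+1}:=\Lambda_j+L_j^{-\theta}$. For $j=0$ this is \eqref{eq:lip}. For the induction step, join $x$ to $y$ by a straight sequence of steps of length about $L_j$, and cross the bad balls using \eqref{eq:lip}. The $\Lambda_j$ are bounded, so \eqref{eq:f1} follows. The first part of \eqref{eq:f2} is $(\mathrm A_k)$.

Next apply $(\mathrm B_k)$ at $y$ to the history and its shift by one time unit. We obtain $x$ with
\[
T^v(x)+D(x,y)\le T^v(y)+\varepsilon_k\le3\Lambda n.
\]
By \eqref{eq:lower}, $x\in B(v,C_1n)$ if $C_1$ is large. So $|x-y|<L_k$, and the cause of $x$ is not a carrier of level $k$. It is therefore planted, and $|x-v|\le3L_{k-1}$. Thus $D(v,y)\le T^v(y)+3\varepsilon_k$. This completes \eqref{eq:f2}, and with \eqref{eq:lower} it gives \eqref{eq:f3}.
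\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Use the first part of \eqref{eq:f2} with source $x$ and the second with source $y$, and decrease $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Fix $x\in\Z^d\setminus\{0\}$, and put
\[
X_n^{(i)}:=\min\big(n^{-1}T^{inx}((i+1)nx),\,2\Lambda|x|\big),\qquad X_n:=X_n^{(0)},\qquad\beta_n:=\E X_n.
\]
The variables $X^{(i)}_n$ have the same law. By \eqref{eq:f1}, the truncation matters with probability $O(n^{-c})$. By Theorem~\ref{thm:triangle}, $f(n):=n\beta_n$ satisfies
\[
f(n+n')\le f(n)+f(n')+O(n^{1-c})\qquad\text{for }n/2\le n'\le2n.
\]
The lemma of de Bruijn and Erd\H os \cite{dBE} states that $f(n)/n$ then converges. Call the limit $\mu(x)$.

By \eqref{eq:f3} on dyadic scales, with probability $1-O(n^{-c})$ the infection stays within distance $C|x|n$ of its source until time $2\Lambda|x|n$. Healthy particles move at most one unit per step. So, on this event, $X_n^{(i)}$ is unchanged if we delete all candidates with origin outside $B(inx,C_2|x|n)$, for a constant $C_2$ that does not depend on $x$. Hence $X_n^{(i)}$ and $X_n^{(j)}$ have covariance $O(n^{-c})$ when $|i-j|>2C_2$.

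Fix an integer $q\ge8C_2+2$. By Theorem~\ref{thm:triangle}, with probability $1-O(n^{-c})$,
\[
X_{qn}\le\frac1q\sum_{i=0}^{q-1}X_n^{(i)}+O(n^{-c}).
\]
Taking second moments gives
\[
\Var X_{qn}\le\tfrac12\Var X_n+\beta_n^2-\beta_{qn}^2+O(n^{-c}).
\]
Sum this over $n=q^j$. The means telescope, so $\sum_j\Var X_{q^j}<\infty$. By Borel--Cantelli, almost surely
\begin{equation}\label{eq:radial}
q^{-j}\,T^0(q^jx)\longrightarrow\mu(x)\qquad\text{for all }x\in\Z^d\setminus\{0\}.
\end{equation}

The function $\mu$ is homogeneous. It is even because the model is invariant under $x\mapsto-x$, and it is subadditive by Theorem~\ref{thm:triangle}. By \eqref{eq:f1} and \eqref{eq:f3}, $c|x|\le\mu(x)\le\Lambda|x|$. So $\mu$ extends to a norm on $\mathbb R^d$.

Almost surely, \eqref{eq:f1} holds for $v=0$ and $B=B(0,2^i)$ for all large $i$. Fix $\epsilon>0$. Every distant site $y$ is within $q^j\le\epsilon|y|$ of $q^jx$, for some $j$ and some $x$ in the finite set $B(0,2q/\epsilon)$. So \eqref{eq:radial} and \eqref{eq:f1} give
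\[
\limsup_{|y|\to\infty}\frac{|T^0(y)-\mu(y)|}{|y|}\le2\Lambda\epsilon.
\]
This proves the first assertion. The second follows from it and Lemma~\ref{lem:all}.
\end{proof}

\appendix
\section{A Linear Lower Bound for the Auxiliary Metric}

Let $\uD$ be defined like $\uD_k$, but with the candidates of all levels, so that $\uD\le\uD_k$. The edges out of different sites are independent.

\begin{lemma}\label{lem:slow}
There is $c_0>0$ such that, for all large $r$ and all $z$,
\[
\P\big(\uD(x,y)<c_0r\text{ for some }x\in B(z,r)\text{ and some }y\text{ with }|y-x|\ge r\big)\le r^{-\kappa/2}.
\]
This event depends only on the edges out of $B(z,2r)$.
\end{lemma}

\begin{proof}
The last claim follows by stopping a path when it first reaches distance $r$ from its start. Call the event $E(z,r,c)$ when $c_0$ is replaced by $c\le1$. Let $\zeta:=\kappa/(20d)$ and $r':=r^{1+\zeta}$. Suppose that $\P(E(z,r,c))\le r^{-\kappa/2}$ for all $z$.

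By \eqref{eq:fn}, the probability that some edge out of $B(z,2r')$ has length at least $r^{1-\zeta}$ and cost at most $r'$ is at most
\[
Cr^{(1+\zeta)(d+1)-(1-\zeta)\alpha}\le r^{-0.8\kappa}.
\]
Take a grid of mesh $\lfloor r\rfloor$ in $B(z,3r')$. The probability that $E(\cdot,r,c)$ occurs at two grid points more than $4r$ apart is at most $Cr^{2d\zeta-\kappa}\le r^{-0.8\kappa}$.

Suppose that neither event occurs. Consider a path of cost at most $r'$ that starts in $B(z,r')$ and is stopped on reaching distance $r'$ from its start. Cut it into pieces of displacement between $r$ and $r+r^{1-\zeta}$, and a remainder. All pieces of cost below $cr$ start in one ball of radius $Cr$. Discard everything from the first such piece to the last. At least $(r'-Cr)/(r+r^{1-\zeta})$ pieces remain. Hence
\[
\P\big(E(z,r',c(1-Cr^{-\zeta}))\big)\le2r^{-0.8\kappa}\le(r')^{-\kappa/2}.
\]
Start the induction from any $r\in[r_*,r_*^{1+\zeta}]$, with $r_*$ large and $c=r_*^{-2}$. The event is then empty, since every edge costs at least $1$. The product of the successive factors $1-Cr^{-\zeta}$ is at least $1/2$, so we may take $c_0:=r_*^{-2}/2$.
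\end{proof}

\end{document}
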